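# Simpler proofs for the Weisfeiler–Leman approach to group isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooksbank, Grochow, Li, Qiao, and Wilson combined Weisfeiler–Leman refinement with algebraic methods for testing isomorphism of finite groups. We give short proofs of their two principal running-time bounds.

- Isomorphism of solvable groups of order $n$ can be tested in time $(n/\text{color-ratio})^{\text{width}}\operatorname{poly}(n)+n^{O(gk)}$. The known proof calls Luks's algorithm for composition series isomorphism, which rests on set stabilizers in solvable permutation groups. Ours needs only stabilizers of single points. It also yields a bound governed by one layer of the group, in place of a product over all layers.
- For all but a $q^{-\Omega(nm)}$ fraction of $m$-tuples of $n\times n$ alternating matrices over $\mathbb F_q$, pseudo-isometry with an arbitrary tuple can be tested in time $q^{O(n+m)}$. We reduce the analysis to one union bound and one rank comparison.

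## 1 Introduction

The group isomorphism problem asks whether two groups of order $n$, given by multiplication tables, are isomorphic. Trying all images of a generating set takes time $n^{\log n+O(1)}$. To do better, one looks for structure that every isomorphism must respect.

Brooksbank, Grochow, Li, Qiao, and Wilson [BGLQW] find such structure by coloring a hypergraph built on the layers of a characteristic series. Their Theorem 2 converts the coloring into an isomorphism test. For $p$-groups of class 2 and exponent $p$, where the coloring may reveal little, their Theorem 5 gives an average-case test. The latter became the main result of [BLQW].

We reprove both theorems in full, without using any lemma of those papers or Luks's theorem. We do not treat the random group model of [BGLQW] or its result on low-genus radicals.

### 1.1 The context of this work

**First thread: composition series.** Rosenbaum and Wagner [RW] fix a composition series of one group and try each candidate series in the other. The coloring of [BGLQW] shortens the list of candidates. The hard step is then to decide whether some isomorphism matches two given series.

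Luks [Luk15] solved this in polynomial time for all finite groups. Babai gave another solution for solvable groups; see [LGR]. Both methods apply a set-stabilizer algorithm to the multiplication table. This requires Luks's divide-and-conquer on blocks of imprimitivity [Luk82], together with bounds on the orders of primitive solvable groups. We follow Luks in lifting isomorphisms up the series, and show that for solvable groups the set stabilizer is unnecessary.

**Second thread: cosets and towers.** Our tools are classical. They are Sims's method for permutation groups [Sim], descent through a tower of subgroups of small index [Bab79, FHL], and dynamic programming on cosets [Luk99]. We also use the standard criterion for extending an isomorphism from a normal subgroup. Skresanov [Skr] recently combined that criterion with module isomorphism to treat extensions of abelian groups. Our contribution is a tower that enforces the criterion one generator at a time.

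**Third thread: random alternating matrices.** Li and Qiao [LQ] bounded adjoint algebras using stability and a version of Schur's lemma. To prove stability for alternating matrices, [BGLQW] simulate unrestricted random matrices by sums of columns of alternating ones, and then estimate ranks in four ranges. A similar simulation appears in [GQT]. Sharper bounds on symmetry are known when $m$ is linear in $n$ [BLQR].

We keep the algorithm of [BGLQW] and the stability idea of [LQ], but count pairs of orthogonal subspaces directly. The count is modeled on Ol'shanskii's argument for isotropic subspaces [Ols].

### 1.2 An outline of the isomorphism test

Given a solvable group $G$ and parameters $g,k\ge1$, the procedure of [BGLQW] produces a characteristic series with elementary abelian layers $L_1,\dots,L_r$. It also colors the *points*, or 1-dimensional subspaces, of each layer. Let $d_s=\dim L_s$, and let $C_s$ be a smallest color class in $L_s$. The *width* is $w=\max_s d_s$, and the *color-ratio* is $\prod_s|L_s|/|C_s|$.

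The following is Theorem 2 of [BGLQW], in the refined form stated for solvable groups in their Section 4.2.

**Theorem A.** *Let $G$ be solvable of order $n$. Isomorphism of $G$ with any group can be decided, and an isomorphism found if one exists, in time*
$$
\Big(\prod_s\min\{|L_s|^{1/2},|C_s|\}\Big)^{w}\operatorname{poly}(n)+n^{O(gk)}
\;\le\;\Big(\frac{n}{\text{color-ratio}}\Big)^{w}\operatorname{poly}(n)+n^{O(gk)}.
$$

The idea is as follows. To extend an isomorphism $\alpha$ by $a\mapsto b$, we must arrange that $\alpha(x^a)=\alpha(x)^b$ for all $x$. For one generator $x$, guessing $y=\alpha(x)$ turns this into two conditions on single points: $x\mapsto y$ and $x^a\mapsto y^b$. If the generators are taken in the order of the series, the solutions for all the guesses together form one coset. We can therefore merge them before the next guess, and the branching never accumulates.

The same recurrence can share work among different series.

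**Theorem B.** *In the setting of Theorem A, the coset of all isomorphisms can be computed in time*
$$\max_s|L_s|^{d_s/2}\operatorname{poly}(n)+n^{O(gk)}.$$

This improves the term $n^{w/2+O(1)}$ in [BGLQW, Theorem 4.1]. For example, with $g$ and $k$ fixed, it is polynomial for 2-groups of width $O(\sqrt{\log n})$. Theorem B is not needed for Theorem A.

### 1.3 Testing pseudo-isometry of alternating bilinear maps

Here $n$ denotes a dimension. Let $\Lambda(n,q)$ be the space of $n\times n$ alternating matrices over $\mathbb F_q$. A *pseudo-isometry* from $\mathbf G\in\Lambda(n,q)^m$ to $\mathbf H\in\Lambda(n,q)^m$ is a matrix $T\in\mathrm{GL}(n,q)$ such that the matrices $T^tG_iT$ span the same space as the $H_i$. The following is Theorem 5 of [BGLQW], with explicit constants.

**Theorem C.** *Let $q$ be any prime power and let $m\ge20$. There is a deterministic algorithm, running in time $q^{O(n+m)}$, with the following property. For all but at most a $q^{-nm/160}$ fraction of $\mathbf G\in\Lambda(n,q)^m$, and for every $\mathbf H\in\Lambda(n,q)^m$, it lists all pseudo-isometries from $\mathbf G$ to $\mathbf H$. On the remaining $\mathbf G$ it reports failure.*

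**Structure of the paper.** Section 2 describes two operations on cosets. Section 3 recalls the coloring and checks the properties we use. Section 4 proves Theorems A and B. Section 5 proves Theorem C and is independent of the other sections.

## 2 Preliminaries

**Notation.** We write $x^a=a^{-1}xa$ and compose maps from right to left. Groups are given by multiplication tables.

**Cosets.** Let $\Omega,\Omega'$ be sets of the same size, at most $n$. A *coset* is a set $X$ of bijections $\Omega\to\Omega'$ that is closed under $(\alpha,\beta,\gamma)\mapsto\alpha\beta^{-1}\gamma$. It may be empty. If $\alpha\in X$, then $X=\alpha A$ for the group $A=\alpha^{-1}X\le\mathrm{Sym}(\Omega)$. We store $X$ as $\alpha$ together with generators of $A$. Put
$$X[u\mapsto v]=\{\alpha\in X:\alpha(u)=v\}.$$

The next lemma is standard [Sim, FHL]. We include its proof because it is all the permutation group theory we need.

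**Lemma 2.1.** *The following can be computed in polynomial time, with at most $n^2$ generators in the output.*

1. *(Restrict.) The coset $X[u\mapsto v]$, given $X,u,v$.*
2. *(Merge.) The union of given cosets, provided that this union is a coset.*

*Proof.* (1) Let $X=\alpha A$. Compute the orbit of $u$ under $A$. For each $e$ in it, record some $t_e\in A$ with $t_e(u)=e$, taking $t_u=1$. If $c=\alpha^{-1}(v)$ is not in the orbit, the answer is empty. Otherwise it is $\alpha t_cA_u$. By Schreier's lemma, the stabilizer $A_u$ is generated by the elements $t_{\sigma(e)}^{-1}\sigma t_e$, with $e$ in the orbit and $\sigma$ a generator of $A$.

(2) If the nonempty inputs are $\alpha_iA_i$, the union is $\alpha_1A$, where $A$ is generated by all the $A_i$ and all the $\alpha_1^{-1}\alpha_i$.

To shorten a list of generators, order $\Omega$ and discard identities. Label each generator $\sigma$ by $(e,\sigma(e))$, where $e$ is the first point it moves. While two generators $\sigma,\tau$ share a label, replace $\tau$ by $\sigma^{-1}\tau$, discarding it if it is the identity. The group is unchanged and the first moved point increases, so each generator is replaced at most $n$ times. At the end the labels are distinct. ∎

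**Cyclic extensions.** We also need the following classical criterion.

**Lemma 2.2.** *Let $K\lhd\langle K,a\rangle$ and $K'\lhd\langle K',b\rangle$ both have prime index $p$. An isomorphism $\alpha:K\to K'$ extends to an isomorphism with $a\mapsto b$ if and only if $\alpha(a^p)=b^p$ and $\alpha(x^a)=\alpha(x)^b$ for all $x\in K$. The extension is unique.*

*Proof.* Necessity and uniqueness are clear. Each element of $\langle K,a\rangle$ is uniquely $a^ix$ with $0\le i<p$ and $x\in K$. Products are given by $(a^ix)(a^jy)=a^{i+j}x^{a^j}y$, with a factor $a^p$ absorbed into $K$ when $i+j\ge p$. The two conditions therefore make the bijection $a^ix\mapsto b^i\alpha(x)$ multiplicative. ∎

## 3 The colored hypergraph

This section only supplies the data in which Theorem A is stated. The construction is that of [BGLQW].

A *filter* is a descending chain of normal subgroups $\phi_s$, indexed by lexicographically ordered tuples of natural numbers, with $[\phi_s,\phi_t]\le\phi_{s+t}$. Commutation induces bilinear maps between its layers. The initial filter comes from the lower exponent-$p$ central series of the Sylow subgroups. For a solvable group, this is done within each factor of the Fitting series. The following round is repeated until the filter stops changing.

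1. Take the points of the layers as vertices, colored by their layer. Take as hyperedges the subspaces of dimension $g$ or codimension $g$ in each layer, or the whole layer if its dimension is at most $g$. Add pairs and triples recording the commutators of points.
2. Label each subspace of dimension at most $g$ by the types of the commutator maps restricted to it. Label each subspace of codimension $g$ by the types of the commutator maps taken modulo it. A whole layer receives both kinds of label. Here *type* means equivalence class under changes of basis, with the same change in both arguments for alternating maps in odd characteristic.
3. Run $k$-dimensional Weisfeiler–Leman refinement on the incidence graph.
4. Refine the filter by the preimage of the span of each color class of points.

Steps 2 and 4 use the following subroutines.

- For bilinear maps over $\mathbb F_p$, equivalence under changes of basis in two of the three spaces is decidable in time polynomial in $p$ and the dimensions [BOW, Theorem 3.7]. So is isometry of alternating maps when $p$ is odd [IQ].
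- The refinement of a filter by a normal subgroup lying between consecutive terms is computable in polynomial time [Mag, Theorem 1]. It is defined by commutator formulas [Wil], so it commutes with isomorphisms.

List the distinct terms of the final filter as $1=N_0<\dots<N_r=G$, and write $L_s=N_s/N_{s-1}$.

**Proposition 3.1.** *The series and its coloring can be computed in time $n^{O(gk)}$, and each $C_s$ spans $L_s$. Given another group $H$, in the same time we can either conclude that $G\not\cong H$ or find:*

- *a normal series $1=M_0<\dots<M_r=H$ with $M_s/M_{s-1}\cong L_s$, and*
- *sets $D_s$ of $|C_s|$ points spanning $M_s/M_{s-1}$,*

*such that every isomorphism $G\to H$ maps $N_s$ to $M_s$ and $C_s$ to $D_s$ for all $s$.*

*Proof.* Every round but the last lengthens the chain, so there are $O(\log n)$ rounds. The hypergraph has size $n^{O(g)}$. To compare two types, try the at most $n^g$ changes of basis in the space of dimension at most $g$. Then apply the first subroutine, or linear algebra if only the codomain remains. Step 3 takes time $n^{O(gk)}$. At termination each color class spans its layer, since otherwise Step 4 would refine the filter.

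While running on $G$, number the labels and colors as they appear, and carry out Step 4 in that order. Reject $H$ unless it is solvable of order $n$. Otherwise run the same rounds on $H$ with the same numbering, rejecting if a new label or color appears. Each step is then determined by the group operation. By induction on the steps, every isomorphism preserves the filters and all colors.

Let $D_s$ be the class with the color of $C_s$. Reject if any of the stated conditions on lengths, sizes, or spanning fails. ∎

Nothing else about the construction is used below. Any procedure with these properties may replace it, with its running time in place of $n^{O(gk)}$.

## 4 Isomorphism testing using the filter and hypergraph

### 4.1 Simple version: one composition series in each group

The next proposition is the solvable case of Luks's theorem [Luk15]. Its proof is the main simplification.

**Proposition 4.1.** *Let $1=G_0\lhd\dots\lhd G_\ell=G$ and $1=H_0\lhd\dots\lhd H_\ell=H$ be composition series of solvable groups of order $n$, with $|G_i|=|H_i|$. The coset of isomorphisms $G\to H$ mapping each $G_i$ to $H_i$ can be computed in time $\operatorname{poly}(n)$.*

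*Proof.* Choose $a_i\in G_i\setminus G_{i-1}$, so that $G_i=\langle G_{i-1},a_i\rangle$. Let $X_i$ be the coset of isomorphisms $G_i\to H_i$ mapping $G_j$ to $H_j$ for all $j\le i$. The coset $X_0$ consists of the trivial map. We compute $X_{i+1}$ from $X_i$.

Put $a=a_{i+1}$ and $p=|G_{i+1}:G_i|$, and fix $b\in H_{i+1}\setminus H_i$. For $0\le j\le i$, let
$$
Y_j=\{\alpha\in X_i:\ \alpha(a^p)=b^p,\ \text{ and }\ \alpha(x^a)=\alpha(x)^b\text{ for all }x\in G_j\}.
$$
This makes sense because $x^a\in G_i$. We do not need $a$ to normalize $G_j$.

*Each $Y_j$ is a coset.* Let $\alpha,\beta,\gamma\in Y_j$ and $\delta=\alpha\beta^{-1}\gamma$. Clearly $\delta\in X_i$ and $\delta(a^p)=b^p$. Given $x\in G_j$, put $z=\beta^{-1}\gamma(x)$. Both $\beta$ and $\gamma$ map $G_j$ onto $H_j$, so $z\in G_j$. Hence
$$\gamma(x^a)=\gamma(x)^b=\beta(z)^b=\beta(z^a),$$
and therefore $\delta(x^a)=\alpha(z^a)=\alpha(z)^b=\delta(x)^b$.

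*Each $Y_j$ can be computed.* We have $Y_0=X_i[a^p\mapsto b^p]$. The maps $x\mapsto\alpha(x^a)$ and $x\mapsto\alpha(x)^b$ are homomorphisms. They agree on $G_j$ exactly when they agree on $G_{j-1}$ and at $a_j$. Splitting according to $y=\alpha(a_j)$ gives
$$
Y_j=\bigcup_{y\in H_j}Y_{j-1}[a_j\mapsto y][a_j^{\,a}\mapsto y^b].\tag{4.1}
$$
By Lemma 2.1, this costs at most $2n$ restrictions and one merge.

By Lemma 2.2, $Y_i$ consists of the members of $X_i$ that extend by $a\mapsto b$. Their extensions form $X_{i+1}[a\mapsto b]$. To obtain this coset, extend the stored representative by $a\mapsto b$ and the stored generators by $a\mapsto a$. Merging over all $b$ gives $X_{i+1}$.

Since $\ell\le\log_2n$, the whole computation uses $O(n^2\log^2n)$ coset operations. ∎

### 4.2 Intermediate version: all series allowed by the coloring

*Proof of Theorem A.* Apply Proposition 3.1. Build a composition series of $G$ that passes from $N_{s-1}$ to $N_s$ by adjoining points of $C_s$ one at a time. This is possible because $C_s$ spans $L_s$. Every isomorphism carries this series to a series of $H$ built in the same way from the $D_s$. It suffices to apply Proposition 4.1 to each such series of $H$.

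We count these series as in [RW, BGLQW]. In a layer of order $p^d$ there are at most $|D_s|^d=|C_s|^d$ choices. The number of choices is also at most the number of complete flags, which is
$$
\prod_{i=1}^d\frac{p^i-1}{p-1}\le p^{d(d+1)/2}=|L_s|^{1/2}\,|L_s|^{d/2}.
$$
Since $\prod_s|L_s|=n$ and $d_s\le w$, the total is at most
$$n^{1/2}\Big(\prod_s\min\{|L_s|^{1/2},|C_s|\}\Big)^w.$$

A depth-first search lists these series in polynomial time each, branching over the distinct subgroups obtained by adjoining one more point. Every branch can be completed because the $D_s$ span. Finally, $\prod_s|C_s|=n/\text{color-ratio}$, which gives the second bound. ∎

### 4.3 Advanced version: share the work among series

To prove that $Y_j$ is a coset, we needed to know the image of $G_j$, but not the images of the smaller terms. We can therefore index the recurrence by subgroups in place of series.

*Proof of Theorem B.* Apply Proposition 3.1. Fix a composition series $(G_i)$ through the $N_s$, with generators $a_i$ as before. Let $\mathcal K$ be the set of subgroups $K\le H$ with $M_{s-1}\le K\le M_s$ for some $s$. Reduced echelon forms list the subspaces of $\mathbb F_p^d$, and show that there are at most $2^dp^{d^2/4}$ of them. Thus
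$$|\mathcal K|\le n\max_s|L_s|^{d_s/4}.$$

For $K\in\mathcal K$ of order $|G_i|$, let $X(K)$ be the coset of isomorphisms $G_i\to K$ that map $N_s$ to $M_s$ whenever $N_s\le G_i$. These isomorphisms send each $G_j$, for $j\le i$, to a member of $\mathcal K$. The coset we want is $X(H)$.

Suppose $X(K)$ is known. Put $a=a_{i+1}$ and $p=|G_{i+1}:G_i|$. Take $b$ such that $K^+=\langle K,b\rangle$ lies in $\mathcal K$ and has order $|G_{i+1}|$. Then $K\lhd K^+$, since the layers are abelian. For $J\in\mathcal K$ with $J\le K$ and $|J|=|G_j|$, define
$$
Y(J)=\{\alpha\in X(K):\ \alpha(G_j)=J,\ \ \alpha(a^p)=b^p,\ \ \alpha(x^a)=\alpha(x)^b\text{ for all }x\in G_j\}.
$$
The calculation in Proposition 4.1 shows that $Y(J)$ is a coset. We have $Y(1)=X(K)[a^p\mapsto b^p]$, and (4.1) becomes
$$
Y(J)=\bigcup_{J'}\ \bigcup_{y\in J\setminus J'}Y(J')[a_j\mapsto y][a_j^{\,a}\mapsto y^b].
$$
Here $J'$ ranges over the subgroups of $J$ in $\mathcal K$ of order $|G_{j-1}|$. These correspond to the hyperplanes of a subspace of one layer, so there are fewer than $n$ of them.

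By Lemma 2.2, $X(K^+)$ is the union of the extensions of the cosets $Y(K)$, over the fewer than $n^2$ possible pairs $(K,b)$. Working upward by order, we fill at most $n|\mathcal K|^2$ entries indexed by $(K,b,J)$. Each takes polynomial time. ∎

## 5 Testing pseudo-isometry of alternating bilinear maps

If $n\le2$, we try all $q^{n^2}\le q^{2n}$ matrices. Assume from now on that $n\ge3$.

### 5.1 The algorithm

For $\mathbf A,\mathbf B\in\Lambda(n,q)^{20}$, define the *adjoint space*
$$
\operatorname{Adj}(\mathbf A,\mathbf B)=\{(X,Y)\in \mathrm M(n,q)^2:\ X^tA_i=B_iY\text{ for all }i\}.
$$
A basis can be found by Gaussian elimination. The following algorithm is from [BGLQW].

> **Algorithm 1.** *Input:* $\mathbf G,\mathbf H\in\Lambda(n,q)^m$.
>
> 1. Form $\lfloor m/20\rfloor$ disjoint blocks of 20 consecutive matrices of $\mathbf G$. Find a block $\mathbf A$ with $\dim\operatorname{Adj}(\mathbf A,\mathbf A)\le n$. If there is none, report failure.
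> 2. For each $\mathbf B\in\langle\mathbf H\rangle^{20}$ with $\dim\operatorname{Adj}(\mathbf A,\mathbf B)\le n$, list the pairs $(X,Y)$ in that space. Output each $X$ that is a pseudo-isometry from $\mathbf G$ to $\mathbf H$.

**Proposition 5.1.** *Algorithm 1 runs in time $q^{n+20m}\operatorname{poly}(n,m,\log q)$. Unless it reports failure, it outputs exactly the pseudo-isometries.*

*Proof.* There are at most $q^{20m}$ tuples $\mathbf B$, and at most $q^n$ pairs are tested for each.

Let $T$ be a pseudo-isometry and put $\mathbf B=T^t\mathbf AT\in\langle\mathbf H\rangle^{20}$. The map $(X,Y)\mapsto(XT^{-1},TY)$ is a linear bijection from $\operatorname{Adj}(\mathbf A,\mathbf B)$ to $\operatorname{Adj}(\mathbf A,\mathbf A)$. So Step 2 lists $\operatorname{Adj}(\mathbf A,\mathbf B)$, which contains $(T,T^{-1})$. ∎

### 5.2 The average-case analysis

For subspaces $U,W\le\mathbb F_q^n$, write $U\perp W$ if $u^tA_iv=0$ for all $u\in U$, $v\in W$, and all $i$. This relation is symmetric. Call $\mathbf A$ *stable* if there are no nonzero subspaces $U\perp W$ with $\dim U+\dim W\ge n$. This restates the stability condition of [LQ], and the first lemma is their Schur-type bound.

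**Lemma 5.2.** *If $\mathbf A$ is stable, then $\dim\operatorname{Adj}(\mathbf A,\mathbf A)\le n$.*

*Proof.* Let $(X,Y)\in\operatorname{Adj}(\mathbf A,\mathbf A)$ with $X$ singular. From $(Xu)^tA_iv=u^tA_i(Yv)$ we get
$$\operatorname{im}X\perp\ker Y\qquad\text{and}\qquad\ker X\perp\operatorname{im}Y.$$
If $\operatorname{rank}X>\operatorname{rank}Y$, the first pair violates stability. So $\operatorname{rank}X\le\operatorname{rank}Y$, and the dimensions in the second pair sum to at least $n$. Since $\ker X\neq0$, stability forces $Y=0$, and then $X=0$.

It follows that the linear map sending $(X,Y)$ to the first column of $X$ is injective. ∎

**Lemma 5.3.** *A uniformly random $\mathbf A\in\Lambda(n,q)^{20}$ is unstable with probability at most $q^{-n/4}$.*

*Proof.* Suppose $\mathbf A$ is unstable. After shrinking the subspaces and possibly swapping them, we have $U\perp W$ with dimensions $1\le a\le b$ and $a+b=n$. In particular $b\ge n/2$ and $b\ge2$. We can specify $U$ by $a$ vectors and $W$ by $a$ linear equations. So for each $a$ there are at most $q^{2an}\le q^{4ab}$ possible pairs.

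Fix a pair. Choose a basis of $\mathbb F_q^n$ containing a basis of $U$ and a basis of $W$, by first choosing one of $U\cap W$. In this basis, the entries of the $A_i$ above the diagonal are still independent and uniform.

The condition $U\perp W$ forces at least $a(b-1)$ off-diagonal entries of each $A_i$ to vanish. Hence at least $a(b-1)/2\ge ab/4$ entries above the diagonal vanish in each of the 20 matrices. This has probability at most $q^{-5ab}$.

Put $x=q^{-n/4}$, so that $x\le2^{-3/4}<3/5$. The union bound shows that $\mathbf A$ is unstable with probability at most
$$
\sum_{1\le a\le n/2}q^{-a(n-a)}\le\sum_{a\ge1}x^{2a}=\frac{x^2}{1-x^2}\le x.\qquad∎
$$

*Proof of Theorem C.* Proposition 5.1 gives correctness and the running time. By Lemma 5.2, Algorithm 1 fails only if every block is unstable. For uniformly random $\mathbf G$ the blocks are independent, and there are $\lfloor m/20\rfloor\ge m/40$ of them. By Lemma 5.3, the probability of failure is at most $q^{-nm/160}$. ∎
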